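\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,sectsty}
\usepackage[hidelinks]{hyperref}
\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\title{\large\bf A Painlev\'e Equation Characterises the Hua-Pickrell Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The characteristic function of the limiting normalised trace $\X(w)$ of the Hua-Pickrell ensemble is known to be a tau function of the $\sigma$-Painlev\'e III' equation, by work of Assiotis, Bedert, Gunes and Soor for real $w$ and of Bothner and Wei for complex $w$. We prove the converse for every complex $w$: apart from point masses, and Cauchy laws when $w=0$, only $\X(w)$ and $\X(-w)$ have this property. We also show that the transcendent has no poles in the closed right half-plane, and that no larger sector is free of poles for all $w$. In particular, the exceptional set in the theorem of Bothner and Wei is empty. Finally, for every $\beta>0$, the trace of the Hua-Pickrell $\beta$-ensemble and its limit are self-decomposable. For $\beta=2$ the L\'evy measure of the limit is given by the transcendent on the imaginary axis.
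\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}

We begin by defining the random variables, and then recall where they arise and what is known about them. Throughout, $w=s+i\eta$ with $s,\eta\in\R$, powers are principal, and $\Pi=\{z\in\C:\Re z>0\}$.

\begin{defn}
Let $\beta>0$ and $s>-\frac12$. The Hua-Pickrell $\beta$-ensemble is the probability measure on $\R^N$ with density proportional to
\begin{equation}\label{HP}
\prod_{j<l}|x_j-x_l|^\beta\prod_{j=1}^N(1+ix_j)^{-w-\frac\beta2(N-1)-1}(1-ix_j)^{-\bar w-\frac\beta2(N-1)-1}.
\end{equation}
Let $T_N=x_1+\dots+x_N$. Then $T_N/N$ converges in distribution to a random variable $\X_\beta(w)$; see \cite{BO} for $\beta=2$ and \cite{AN,LV} in general. We put
\[
\phi^{(w)}_{N,\beta}(t)=\E\,e^{\frac{it}{2N}T_N},\qquad \phi^{(w)}_\beta(t)=\E\,e^{\frac{it}2\X_\beta(w)}.
\]
When $\beta=2$ we drop the index $\beta$, and we write $\tau^{(w)}(t)=t\frac d{dt}\log\phi^{(w)}(t)$.
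\end{defn}

\paragraph{Joint moments and ergodic decomposition.} The moments of $|\X(s)|$ give the leading coefficient of the joint moments of the characteristic polynomial of a Haar unitary matrix and its derivative \cite{AKW}, and hence, conjecturally, of Hardy's function and its derivative. The variables $\X_\beta(w)$ do the same for the circular Jacobi $\beta$-ensemble \cite{AGS}. Moreover, $\X(w)$ is the parameter $\gamma_1$ in the ergodic decomposition of the Hua-Pickrell measure on infinite Hermitian matrices \cite{BO}. For real $w$ it is a principal value sum over a determinantal point process \cite{Qiu}.

\paragraph{The Painlev\'e equation.} Consider the $\sigma$-Painlev\'e III' equation
\begin{equation}\label{P}
(t\tau'')^2=\left(4(\tau')^2-1\right)(\tau-t\tau')+(2s\tau'-i\eta)^2 .
\end{equation}
It is unchanged by $w\mapsto-w$. The following is the main theorem of Assiotis, Bedert, Gunes and Soor \cite[Theorem 1.2]{ABGS} when $w$ is real. For complex $w$ it is due to Bothner and Wei \cite[Theorem 1.5]{BW2}, whose variable $t$ has the opposite sign.

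\begin{thm}[\cite{ABGS,BW2}]\label{known}
Let $s>-\frac12$. Then $\tau^{(w)}$ solves \eqref{P} on $(0,\infty)$ outside the discrete set of zeros of $\phi^{(w)}$. This set is empty if $w$ is real.
\end{thm}

Both papers also give boundary conditions: $\tau^{(w)}(0)=0$ for $s>0$, and the value of the derivative at $0$ for $s>\frac12$. These do not determine the solution, because the coefficient of $t^{2s+1}$ in the expansion at $0$ is left free by the equation \cite{FW,BW1}. For real $w$, Bothner and Wei \cite{BW1} express $\tau^{(w)}$ through a Riemann-Hilbert problem, find its asymptotics at $0$ and $+\infty$, and deduce that $\X(w)$ has a smooth density. For complex $w$, they leave open whether $\phi^{(w)}$ has real zeros, and whether the poles at finite $N$ accumulate in $\Pi$. They point out that the latter possibility obstructs their asymptotic analysis \cite[Section 1.1]{BW2}.

\subsection{Main results}

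\paragraph{The equation determines the law.} Our first result turns Theorem \ref{known} into an equivalence. No boundary condition on $\tau$ is imposed.

\begin{thm}\label{converse}
Let $w\in\C$. Let $\phi:[0,\infty)\to\C$ be continuous, and real analytic on $(0,\infty)$, with
\begin{equation}\label{growth}
\phi(0)=1,\qquad \limsup_{t\to\infty}\frac1t\log|\phi(t)|<\frac12 .
\end{equation}
Then $\tau=t\phi'/\phi$ solves \eqref{P} outside the zeros of $\phi$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $s>-\frac12$ and $\phi=\phi^{(w)}$;
\item $s<\frac12$ and $\phi=\phi^{(-w)}$;
\item $\phi(t)=e^{pt}$, where $2sp=i\eta$.
\end{enumerate}
For $w\ne0$ the three cases exclude each other.
\end{thm}

Characteristic functions satisfy \eqref{growth} automatically, so we obtain the following.

\begin{cor}\label{laws}
Let $\X$ be a real random variable, not almost surely constant, such that $\phi(t)=\E\,e^{it\X/2}$ is real analytic on $(0,\infty)$. Then $t\phi'/\phi$ solves \eqref{P} outside the zeros of $\phi$ if and only if $\X$ is distributed as $\X(w)$ with $s>-\frac12$, or as $\X(-w)$ with $s<\frac12$, or $w=0$ and $\X$ has a Cauchy law with arbitrary location and scale.
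\end{cor}

\begin{rmk}
Thus for $s\ge\frac12$ the equation alone characterises $\X(w)$ among non-constant random variables. For $0<s<\frac12$ it does so among the integrable ones, since the proof shows that $\X(-w)$ is then not integrable. The constant $\frac12$ in \eqref{growth} is sharp. Indeed, $\phi^{(1)}(t)=e^{-t/2}I_1(2\sqrt t)/\sqrt t$ by \cite{ABGS}, and for real $w$ the equation is invariant under $t\mapsto-t$. Hence $e^{t/2}J_1(2\sqrt t)/\sqrt t$ is another solution for $w=1$.
\end{rmk}

\paragraph{A half-plane without poles.} Following Thorin \cite{Thorin}, see also \cite[Chapter 7]{Bon}, a law is an \emph{extended generalised gamma convolution} (EGGC) if its characteristic function is
\begin{equation}\label{thorin}
\exp\left(ibt-\frac{\varkappa t^2}2-\int\left[\log\left(1-\frac{it}r\right)+\frac{irt}{1+r^2}\right]U(dr)\right).
\end{equation}
Here $b\in\R$, $\varkappa\ge0$, and $U$ is a positive measure on $\R\setminus\{0\}$ that integrates $\log(1+r^{-2})$. Such a law is self-decomposable, and in particular infinitely divisible. Its L\'evy density is $|x|^{-1}\int_{rx>0}e^{-rx}U(dr)$.

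\begin{thm}\label{halfplane}
Let $s>-\frac12$.
\begin{enumerate}[(a)]
\item $\phi^{(w)}$ has no real zeros. The function $\tau^{(w)}$ continues from $(0,\infty)$ to a solution of \eqref{P} that is holomorphic at every point of $\overline\Pi\setminus\{0\}$, and $\Re(\tau^{(w)}(t)/t)\le0$ there.
\item As $t\downarrow0$ we have $\tau^{(w)}(t)\to0$. If $s>0$, then $\tau^{(w)}(t)/t\to i\eta/(2s)$.
\item $\phi^{(w)}$ has the form \eqref{thorin} with $\varkappa=0$ and
\[
U(dr)=\frac{\Im\,\tau^{(w)}(-ir)}{\pi r}\,dr .
\]
\item For every $\delta>0$ and all large integers $s$, the function $\tau^{(s)}$ has a pole within distance $\delta s^2$ of $\frac{3\sqrt3}4is^2$. Hence no sector $|\arg t|<\frac\pi2+\epsilon$ is free of poles for all $w$.
\end{enumerate}
\end{thm}

For real $w$, part (b) also follows from \cite{BW1}. The general theory of tronqu\'ee solutions of Painlev\'e III \cite{LDT} excludes poles only for large $|t|$, whereas part (a) holds down to the origin.

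\paragraph{General $\beta$.} We do not obtain a Painlev\'e equation for $\beta\neq2$. The absence of zeros, however, holds for every $\beta$ and every $N$.

\begin{thm}\label{beta}
Let $\beta>0$, $s>-\frac12$ and $N\ge1$. The functions $\phi^{(w)}_{N,\beta}$ and $\phi^{(w)}_\beta$ continue from $(0,\infty)$ to holomorphic functions without zeros in $\Pi$. The laws of $T_N$ and $\X_\beta(w)$ are EGGC. Moreover, $\X_\beta(w)$ has a smooth density, whose $n$-th derivative changes sign exactly $n$ times for every $n\ge0$.
\end{thm}

The existence of a density for general $\beta$ was conjectured in \cite[Remark 1.6]{AGS}. For $N=1$ and real $w$, infinite divisibility is Grosswald's theorem on Student's distribution \cite{Gro}.

To prove Theorem \ref{beta} we write $T_N$ as a sum along a Markov chain, using the deformed Verblunsky coefficients of Bourgade, Nikeghbali and Rouault \cite{BNR}; their affine form also underlies \cite{LV}. We then show that each step of the chain preserves a class of zero-free functions. This rests on the hyperbolic change of variables that Bondesson introduced for laws on the half-line \cite{Bon,Bon2}.

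For Theorem \ref{converse} we use the isomonodromy method \cite{JM,FIKN}. The condition $\phi(0)=1$ forces a Stokes multiplier to vanish, and the growth condition forces a connection coefficient to vanish. Together these fix the monodromy data. The main difficulty is that \eqref{growth} gives no direct control of $\tau$ and its derivatives. We recover this control by rescaling at suitably chosen times.

\section{Proofs of the Main Results}
\subsection{Preliminaries}

\paragraph{Two integral formulae.} Let $k>0$, $\Re p>0$, $\Re q>0$ and $\Re(p+q)>1$. Writing each power as a gamma integral gives
\begin{equation}\label{fourier}
\int_\R\frac{e^{ikx}\,dx}{(1+ix)^p(1-ix)^q}=\frac{2^{2-p-q}\pi}{\Gamma(p)\Gamma(q)}\,e^{-k}\int_0^\infty(y+2k)^{p-1}y^{q-1}e^{-y}dy .
\end{equation}
Let $\mathsf P(w)$ be the law \eqref{HP} for $N=1$. Its density is proportional to $(1+x^2)^{-s-1}e^{2\eta\arctan x}$, and its mean is $\eta/s$ when $s>0$. By \eqref{fourier}, its characteristic function at $k>0$ is
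\begin{equation}\label{chi}
\chi_w(k)=\frac{e^{-k}}{\Gamma(2s+1)}\int_0^\infty(y+2k)^{s+i\eta}y^{s-i\eta}e^{-y}dy .
\end{equation}

The second formula is Winn's identity \cite{Winn}, whose proof works for complex $w$. Let $\Delta$ denote the Vandermonde determinant. Write $\Delta(\mathbf x)^2$ as a constant times $\Delta(\frac1{1+i\mathbf x})\Delta(\frac1{1-i\mathbf x})\prod_j(1+x_j^2)^{N-1}$. Then apply the Andr\'eief identity, \eqref{fourier}, and the Andr\'eief identity again. The result is
\begin{equation}\label{winn}
\phi_N^{(w)}(t)=e^{-t/2}\,\E\prod_{j=1}^N\left(1+\frac t{Ny_j}\right)^w,\qquad t\ge0,
\end{equation}
where $\mathbf y\in(0,\infty)^N$ has density proportional to $\Delta(\mathbf y)^2\prod_jy_j^{2s}e^{-y_j}$.

\paragraph{A class of zero-free functions.} Let $\cE$ be the set of holomorphic functions $f$ on $\Pi$ for which $|f(k)|$ is positive and non-increasing in $\Re k$. Equivalently, $f$ has no zeros and $m=-f'/f$ has non-negative real part. Such an $m$ has the Nevanlinna representation
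\begin{equation}\label{nev}
m(k)=\varkappa k-ib+\int_\R\left(\frac1{k+ir}+\frac{ir}{1+r^2}\right)U(dr),
\end{equation}
with $\varkappa\ge0$, $b\in\R$, $U\ge0$ and $\int(1+r^2)^{-1}U(dr)<\infty$. By dominated convergence, $km(k)\to U(\{0\})$ as $k\downarrow0$. By Hurwitz's theorem, a locally uniform limit of elements of $\cE$ lies in $\cE$ or vanishes identically.

\begin{lem}\label{class}
\begin{enumerate}[(a)]
\item Every $f\in\cE$ is a locally uniform limit of finite products $C\prod_j(k+\zeta_j)^{-\theta_j}$ with $\theta_j>0$ and $\Re\zeta_j\ge0$.
\item Let $f\in\cE$ and $\gamma\in\R$. If $k^\gamma f(k)$ has a finite non-zero limit as $k\downarrow0$, then $k^\gamma f\in\cE$.
\item A characteristic function that agrees on $(0,\infty)$ with an element of $\cE$ has the form \eqref{thorin}, with $b,\varkappa,U$ as in \eqref{nev}. The set of such characteristic functions is closed under convergence in distribution.
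\end{enumerate}
\end{lem}

\begin{proof}
(a) It suffices to approximate $m$ by sums $\sum\theta_j/(k+\zeta_j)$. Truncate and discretise the integral in \eqref{nev}. For the remaining terms use that, as $R\to\infty$,
\[
\frac R{k\pm iR}\to\mp i,\qquad \frac{R^2}2\left(\frac1{k+iR}+\frac1{k-iR}\right)\to k .
\]

(b) Since $km(k)\to U(\{0\})$, the hypothesis gives $U(\{0\})=\gamma$. Multiplying by $k^\gamma$ removes this atom.

(c) The integral $\int_0^1\Re m=-\log|f(1)|$ is finite. Hence $U(\{0\})=0$ and $U$ integrates $\log(1+r^{-2})$. Integrating \eqref{nev} gives \eqref{thorin} for $t>0$, and complex conjugation gives it for $t<0$.

Now let characteristic functions $f_n\in\cE$ converge to a characteristic function $f$. Then $\int_0^tm_n\to-\log f(t)$ for small $t>0$. Functions with non-negative real part that are bounded at the point $1$ form a normal family. If $|m_n(1)|\to\infty$ along a subsequence, then $m_n/|m_n(1)|$ has a non-zero limit point whose integral over every interval near $0$ vanishes, which is impossible. So the $m_n$ form a normal family, and all their limit points agree near $0$. Hence $f_n$ converges locally uniformly in $\Pi$ to an element of $\cE$.
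\end{proof}

\paragraph{The equation in logarithmic time.} Put $v=\log t$, denote $d/dv$ by a dot, and let $y=\dot\tau$. Then \eqref{P} reads
\begin{equation}\label{P1}
(\dot y-y)^2=(4y^2-t^2)(\tau-y)+(2sy-i\eta t)^2 .
\end{equation}
Call an analytic solution \emph{affine} if $\tau''\equiv0$. For a non-affine solution we may differentiate \eqref{P} and divide by $\tau''$. This gives
\begin{equation}\label{P2}
\ddot y-2\dot y+(1-4s^2)y=4\tau y-6y^2+\frac{t^2}2-2is\eta t .
\end{equation}
A non-affine solution is a rational function of $t$, a solution of Painlev\'e III', and its derivative \cite{Oka}. By the Painlev\'e property \cite{GLS}, it therefore continues meromorphically to the whole $v$-plane. Comparing leading terms in \eqref{P2} shows that every pole in $v$ is simple, with residue $1$. So $\phi=\exp\int\tau\,dv$ is an entire function of $v$.

\subsection{Proof of Theorem \ref{beta}}

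Put $c_j=\beta j/2$. Let $W_0,W_1,\dots$ and $A_1,A_2,\dots$ be independent, where $W_j$ has law $\mathsf P(c_j+w)$ and $A_j$ has density proportional to $a^{c_j-1}(1+a)^{-2c_j-2s-1}$ on $(0,\infty)$. Define
\[
A_0=0,\qquad Z_0=W_0,\qquad Z_j=A_jZ_{j-1}+(1+A_j)W_j .
\]

\begin{prop}\label{chain}
Let $\mathbf x$ have law \eqref{HP}, and let $\omega$ be an independent Dirichlet vector with all $N$ parameters equal to $\beta/2$. Then
\[
\Big(T_N,\ \sum_j\omega_jx_j\Big)\overset d=\big(Z_0+\dots+Z_{N-1},\ Z_{N-1}\big).
\]
\end{prop}

\begin{proof}
Let $\mathsf C(z)=\frac{1+z}{1-z}$ and define $\theta_j$ by $ix_j=\mathsf C(e^{-i\theta_j})$. Let $\Phi_k$ be the monic orthogonal polynomials of $\sum_j\omega_j\delta_{e^{i\theta_j}}$, and let $\alpha_0,\dots,\alpha_{N-1}$ be its Verblunsky coefficients. Put $h_k=z\Phi_k/\Phi_k^*$. The Szeg\H{o} recursion \cite{Simon} gives
\begin{equation}\label{szego}
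h_0=z,\qquad h_{k+1}=z\frac{h_k-\bar\alpha_k}{1-\alpha_kh_k},\qquad \sum_j\log(1-ze^{-i\theta_j})=\sum_k\log(1-\alpha_kh_k(z)).
\end{equation}
Set $\gamma_k=\alpha_kh_k(1)$, and write $\mathsf C(\gamma_k)=a_k+ib_k$ with $a_k,b_k$ real.

Suppose first that $w=0$, so that the $\theta_j$ form the circular $\beta$-ensemble. By Killip and Nenciu \cite{KN}, the $\alpha_k$ are independent, $\alpha_{N-1}$ is uniform on the unit circle, and for $k<N-1$ the density of $\alpha_k$ on the disc is proportional to $(1-|\alpha|^2)^{c_{N-1-k}-1}$. Since $h_k(1)$ has modulus one and depends only on $\alpha_0,\dots,\alpha_{k-1}$, the $\gamma_k$ have the same joint law.

Passing to general $w$ multiplies the density by a constant times
\[
\prod_j\left|(1-e^{-i\theta_j})^w\right|^2=\prod_k\left|(1-\gamma_k)^w\right|^2 .
\]
So the pairs $(a_k,b_k)$ remain independent. For $k<N-1$ and $c=c_{N-1-k}$, their density is proportional to
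\[
a^{c-1}(1+a+ib)^{-c-1-w}(1+a-ib)^{-c-1-\bar w}.
\]
Thus $(a_k,b_k)$ has the law of $(A_j,(1+A_j)W_j)$ with $j=N-1-k$. This also holds for $k=N-1$.

By \eqref{szego}, the numbers $d_k=h_k'(1)/h_k(1)$ satisfy $d_0=1$ and $d_{k+1}=1+a_kd_k$. Differentiate the last identity in \eqref{szego} at $z=1$ and take imaginary parts. This gives $T_N=\sum_kd_kb_k$, which equals $\sum_kz_k$ if we define $z_{N-1}=b_{N-1}$ and $z_k=a_kz_{k+1}+b_k$.

It remains to show that $z_0=\sum_j\omega_jx_j$. By Geronimus' theorem \cite{Simon}, $\sum_j\omega_j\mathsf C(ze^{-i\theta_j})=\mathsf C(zf_0(z))$, where
\[
f_{N-1}=\alpha_{N-1},\qquad f_k=\frac{\alpha_k+zf_{k+1}}{1+\bar\alpha_kzf_{k+1}} .
\]
The numbers $\xi_k=h_k(1)f_k(1)$ therefore satisfy $\xi_{N-1}=\gamma_{N-1}$ and
\[
\xi_k=\frac{\gamma_k(1-\bar\gamma_k)+(1-\gamma_k)\xi_{k+1}}{1-\bar\gamma_k+\bar\gamma_k(1-\gamma_k)\xi_{k+1}} .
\]
This is the automorphism of the disc that fixes $1$ and sends $0$ to $\gamma_k$. Hence $\mathsf C(\xi_k)=a_k\mathsf C(\xi_{k+1})+ib_k$, and so $\mathsf C(\xi_0)=iz_0$.
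\end{proof}

The next two results treat the first term of the chain and a single step.

\begin{lem}\label{pearson}
For $s>-\frac12$ we have $\chi_w\in\cE$.
\end{lem}

\begin{proof}
By \eqref{chi}, $\chi=\chi_w$ is holomorphic in $\Pi$, and $\chi$ and $\chi'$ decay exponentially along rays. The density $p$ of $\mathsf P(w)$ satisfies $((1+x^2)p)'=(2\eta-2sx)p$. Taking Fourier transforms gives $k\chi''-2s\chi'=(k-2i\eta)\chi$. For $|\psi|<\frac\pi2$, the function $g(r)=\chi(re^{i\psi})$ therefore satisfies
\[
(r^{-2s}g')'=r^{-2s}\left(e^{2i\psi}-\frac{2i\eta e^{i\psi}}r\right)g .
\]
Multiply by $e^{-i\psi}\bar g$, integrate over $(r_0,\infty)$ and take real parts. With $k=r_0e^{i\psi}$ we obtain
\[
-r_0^{-2s}\,\Re\big(\chi'(k)\overline{\chi(k)}\big)=\cos\psi\int_{r_0}^\infty r^{-2s}\left(|g'|^2+|g|^2\right)dr>0 .\qedhere
\]
\end{proof}

\begin{prop}\label{step}
Let $\alpha>c>0$, $t\in\Pi$ and $f,h\in\cE$. Then
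\[
g(k)=\int_0^\infty a^{c-1}f(a+t)\,h(a+k)\,(a+k)^{-\alpha}\,da
\]
either belongs to $\cE$ or vanishes identically.
\end{prop}

\begin{proof}
We have $|f(a+t)|\le|f(t)|$ and $|h(a+k)|\le|h(k)|$, and the same holds for the approximants in Lemma \ref{class}(a). By dominated convergence we may assume that $f$ and $h$ are finite products. It then suffices to prove the following: if $\theta_j>0$, $\sum_j\theta_j>c$ and $\zeta_j\in\Pi$, then the modulus of
\[
I=\int_0^\infty a^{c-1}\prod_{j=1}^n(a+\zeta_j)^{-\theta_j}da
\]
is positive and non-increasing in each $\Re\zeta_j$.

Write $I\bar I$ as an integral over $(a,a')$ and substitute $a=ux$, $a'=u/x$:
\[
|I|^2=2\int_0^\infty\!\!\int_0^\infty u^{2c-1}\prod_j\left[u^2+|\zeta_j|^2+u\left(\bar\zeta_jx+\frac{\zeta_j}x\right)\right]^{-\theta_j}\frac{dx}x\,du .
\]
The real part of the $j$-th bracket is at least $(ux+\Re\zeta_j)(u/x+\Re\zeta_j)$. So we may write each power as a gamma integral and apply Fubini's theorem. For $\zeta\in\Pi$, rotating the contour gives
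\[
\int_0^\infty e^{-u(\bar\zeta x+\zeta/x)}\frac{dx}x=2K_0(2u|\zeta|).
\]
Therefore
\[
|I|^2=4\int_0^\infty\!\!\int_{(0,\infty)^n}u^{2c-1}K_0\Big(2u\Big|\sum_jp_j\zeta_j\Big|\Big)\prod_j\frac{p_j^{\theta_j-1}e^{-p_j(u^2+|\zeta_j|^2)}}{\Gamma(\theta_j)}\,d\mathbf p\,du .
\]
The Bessel function $K_0$ is positive and decreasing, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beta}]
\emph{The chain.} For $k,t>0$ let
\[
u_n(k,t)=\E\exp\big(ikZ_n+it(Z_0+\dots+Z_{n-1})\big).
\]
Then $u_0=\chi_w(k)$. With $c=c_n$ and $\mathrm B$ the beta function,
\begin{align}
u_n(k,t)&=\E\left[u_{n-1}(A_nk+t,t)\,\chi_{c+w}((1+A_n)k)\right]\label{rec1}\\
&=\frac{k^{c+2s+1}}{\mathrm B(c,c+2s+1)}\int_0^\infty a^{c-1}u_{n-1}(a+t,t)\frac{\chi_{c+w}(a+k)}{(a+k)^{2c+2s+1}}\,da .\label{rec2}
\end{align}
Fix $\eta$. Formulae \eqref{chi} and \eqref{rec2} define $u_n$ as a holomorphic function of $(k,t,s)$ for $k,t\in\Pi$ and complex $s$ with $\Re s>-\frac12$. Indeed, by induction $|u_n|\le C(1+|k|)^Me^{-\Re k}$ for $\Re k\ge\delta>0$, locally uniformly in $(t,s)$.

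For real $s$ we claim that $u_n(\cdot,t)\in\cE$ for every $t\in\Pi$. For $n=0$ this is Lemma \ref{pearson}. Assume it for $n-1$. Formula \eqref{rec1} holds for $k>0$ and $t\in\Pi$, and shows that $u_n(k,t)\to u_{n-1}(t,t)\ne0$ as $k\downarrow0$. So the integral in \eqref{rec2} belongs to $\cE$ by Proposition \ref{step}, and $u_n(\cdot,t)\in\cE$ by Lemma \ref{class}(b).

\emph{The trace.} By Proposition \ref{chain}, $u_{N-1}(t,t)=\E\,e^{itT_N}$ for $t>0$. We claim that
\begin{equation}\label{exch}
\frac d{dt}u_{N-1}(t,t)=N(\partial_ku_{N-1})(t,t).
\end{equation}
Suppose that $s>0$ and $t>0$. Then the $x_j$ are integrable, and $\E\,\omega_j=1/N$, so both sides equal $i\E[T_Ne^{itT_N}]$. By analytic continuation, \eqref{exch} holds for all $s>-\frac12$ and $t\in\Pi$. Hence $u_{N-1}(t,t)$ has no zeros in $\Pi$, and its logarithmic derivative has non-positive real part. Thus $\phi^{(w)}_{N,\beta}\in\cE$. By Lemma \ref{class}(c), $\phi^{(w)}_\beta\in\cE$ as well, and both laws are EGGC.

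\emph{The density.} We show that for every $q>0$,
\begin{equation}\label{decay}
\phi_\beta^{(w)}(t)=O(t^{-q}),\qquad t\to\infty .
\end{equation}
We have $Z_0+\dots+Z_{N-1}=\sum_jD_j(1+A_j)W_j$, where $D_j=\sum_{l=j}^{N-1}A_{j+1}\cdots A_l$. For fixed $q$ and $j\ge N/2$,
\[
\E A_j^{\pm q}=\frac{\Gamma(c_j\pm q)\Gamma(c_j+2s+1\mp q)}{\Gamma(c_j)\Gamma(c_j+2s+1)}=1+O(1/N).
\]
Let $0<\delta<1$. By Doob's inequality, outside an event of probability at most $C_q\delta^q$, all the products $A_{\lceil N/2\rceil}\cdots A_l$ with $l<N$ lie in $[\delta,1/\delta]$. In that case $D_j\ge\delta^2N/4$ for $N/2\le j\le3N/4$. Conditioning on the $A_j$ and using that $|\chi_{c+w}|$ is non-increasing, we get for large $N$
\[
|\phi^{(w)}_{N,\beta}(t)|\le C_q\delta^q+\prod_{N/2\le j\le3N/4}|\chi_{c_j+w}(\delta^2t/8)| .
\]
As $j\to\infty$, the variable $\sqrt{2c_j}\,W_j$ tends in distribution to a standard Gaussian. Fatou's lemma then gives $\liminf_j c_j(1-|\chi_{c_j+w}(k)|^2)\ge k^2/2$. Hence
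\[
|\phi_\beta^{(w)}(t)|\le C_q\delta^q+e^{-C\delta^4t^2}
\]
for some $C=C(\beta)>0$. Taking $\delta=t^{-1/4}$ proves \eqref{decay}, since $q$ is arbitrary.

So the density is smooth. The statement about sign changes is Kwa\'snicki's theorem \cite{Kwa} that every smooth EGGC density is bell-shaped.
\end{proof}

\subsection{Proof of Theorem \ref{halfplane}(a)--(c)}

Write $\tau=\tau^{(w)}$. By Theorem \ref{beta}, $\phi^{(w)}$ has no real zeros, and $m=-\tau/t$ is holomorphic in $\Pi$ with $\Re m\ge0$. By Theorem \ref{known}, $\tau$ solves \eqref{P}, so it continues meromorphically in $\log t$. Near a pole $t_0\ne0$ on the imaginary axis we would have $m(t)\sim-1/(t-t_0)$, which contradicts $\Re m\ge0$. This proves (a).

In \eqref{nev} we have $U(\{0\})=0$, so $\tau(t)\to0$ as $t\downarrow0$. Now let $s>0$. The variable $T_N$ is the trace of a Hua-Pickrell matrix, each of whose diagonal entries has law $\mathsf P(w)$ \cite{BO}. So $T_N/N$ has mean $\eta/s$ and is bounded in $L^p$ for $1<p<2s+1$. Hence $\X(w)$ is integrable with mean $\eta/s$, which proves (b).

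Stieltjes inversion in \eqref{nev} gives $U(dr)=\pi^{-1}\Re\,m(-ir)\,dr$, which is the formula in (c). Finally, $\tau(t)=-\varkappa t^2+o(t^2)$ as $t\to\infty$ in $|\arg t|\le\frac\pi4$. This relation may be differentiated, by Cauchy's estimates. Substituting in \eqref{P} gives $16\varkappa^3t^4=o(t^4)$, so $\varkappa=0$. \qed

\subsection{Proof of Theorem \ref{converse}}

Until the final step of the proof, $w\in\C$ is arbitrary, $\phi$ satisfies the hypotheses of the theorem, and $\tau$ is a non-affine solution of \eqref{P}.

\paragraph{The linear system.} Consider the equations
\begin{equation}\label{pairs}
\begin{aligned}
\dot b_1&=-y_1,&\qquad\dot y_1&=(1-2s)y_1+2yb_1,\\
\dot b_2&=y_2,&\dot y_2&=(1+2s)y_2-2yb_2,
\end{aligned}
\end{equation}
for two vectors $P_j=(b_j,y_j)$, together with the constraints
\begin{equation}\label{gram}
\begin{aligned}
b_1b_2&=\tau-y,&\qquad y_1b_2+b_1y_2&=i\eta t-2sy,\\
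y_1y_2&=\tfrac14t^2-y^2,&y_1b_2-b_1y_2&=\dot y-y .
\end{aligned}
\end{equation}
The constraints prescribe the $2\times2$ matrix $P_1\otimes P_2$, and \eqref{P1} says that the prescribed matrix has determinant zero. So they can be solved at one value of $t$. Differentiating and using \eqref{P2}, one checks that the prescribed matrix obeys the same linear differential equation as $P_1\otimes P_2$. Hence \eqref{gram} persists under \eqref{pairs}. We continue $P_1,P_2$ along $(0,\infty)$, making small detours into the upper half-plane around any zeros of $\phi$. Since $\dot y-y=t^2\tau''\not\equiv0$, neither vector ever vanishes.

Put
\[
Y=\begin{pmatrix}y&y_1\\y_2&-y\end{pmatrix},\qquad B=\begin{pmatrix}s&b_1\\b_2&-s\end{pmatrix},\qquad J=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix}.
\]
Then $\dot Y=Y+[Y,B]$ and $\dot B=[Y,J]$. These are the compatibility conditions of the standard Lax pair \cite{JM}
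\begin{equation}\label{lax}
z\partial_z\psi=\cA(z)\psi,\qquad\dot\psi=zY\psi,\qquad\text{where}\quad\cA(z)=zY+B+J/z .
\end{equation}
By \eqref{gram}, $\cA^2$ is the scalar matrix
\begin{equation}\label{square}
\cA(z)^2=\frac{t^2z^2}4+i\eta tz+s^2+\tau+\frac sz+\frac1{4z^2}.
\end{equation}

We regard solutions of the $z$-equation as functions of $\log z$. For $j\in\mathbb Z$, let $L_j$ be the line of solutions that decay as $z\to0$ along $\arg z=j\pi$. Let $M_j$ be the line of those that decay as $z\to\infty$ along the same ray. We use the classical theory of irregular singular points \cite{Sib,FIKN}. The lines $L_j$ and $M_j$ have generators $\psi_j$ and $\varphi_j$ such that, in closed subsectors of $|\arg z-j\pi|<\frac{3\pi}2$,
\begin{equation}\label{asy}
\begin{aligned}
\psi_j&=\big(e^{-1/(2z)}z^s\big)^{(-1)^j}\,(\mathbf e_j+O(z)),&&z\to0,\\
\varphi_j&=\big(e^{-tz/2}z^{-i\eta}\big)^{(-1)^j}\,(\mathbf f_j+O(1/z)),&&z\to\infty .
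\end{aligned}
\end{equation}
Here $\mathbf e_j=(1,0)^T$ for even $j$ and $\mathbf e_j=(0,1)^T$ for odd $j$, and $\mathbf f_j$ is an eigenvector of $Y$ with eigenvalue $(-1)^{j+1}t/2$. In particular $L_j\ne L_{j+1}$ and $M_j\ne M_{j+1}$. The $\psi_j$ depend holomorphically on $(y,P_1,P_2)\in\C^5$.

The monodromy operator $(\mathsf m\psi)(z)=\psi(e^{-2\pi i}z)$ has determinant $1$. It maps $L_j$ to $L_{j+2}$ and $M_j$ to $M_{j+2}$.

The second equation in \eqref{lax} identifies the solution spaces at different times, and this identification commutes with $\mathsf m$. Its propagator has determinant $1$ and is $I+O(z)$ near $z=0$. Over a short time interval it is $O(e^{\epsilon|z|})$ near $z=\infty$, with $\epsilon$ small. So it preserves each $\psi_j$ and each $M_j$.

\paragraph{Small $t$.}

\begin{lem}\label{small}
There is $\epsilon>0$ such that $\tau$, $y$ and $\dot y$ are $O(t^\epsilon)$ as $t\downarrow0$.
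\end{lem}

\begin{proof}
At a given time $v$, let $R=1+|\tau|+|y|^{1/2}+|\dot y|^{1/3}$ and $G(x)=\log\phi(e^{v+x/R})$. The first three derivatives of $G$ at $0$ are bounded by $1$. By \eqref{P2}, $G''''$ is a polynomial in $G',G'',G'''$ with bounded coefficients. So these four derivatives are bounded on a fixed interval around $0$, uniformly as $v\to-\infty$. Since $G\to0$ uniformly on that interval, its first three derivatives also tend to $0$. Thus $(R-1)/R\to0$, that is, $(\tau,y,\dot y)\to0$.

Regard \eqref{P2} as an autonomous system for $(\tau,y,\dot y,t)\in\C^3\times\R$. Its linearisation at the origin has eigenvalues $0$, $1\pm2s$ and $1$, and the points $(\tau,0,0,0)$ are equilibria. We apply the centre manifold theorem in the following form \cite{Bre}. There is a $C^2$ locally invariant manifold, tangent to the centre subspace, which contains all equilibria near the origin. Every trajectory that tends to the origin as $v\to-\infty$ differs by $O(e^{\epsilon v})$, for some $\epsilon>0$, from a trajectory on this manifold. Let $\tilde\tau,\tilde y$ be the first two coordinates of the latter trajectory. It suffices to show that they vanish for all large negative $v$.

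If $4s^2\ne1$, the manifold consists of equilibria, and we are done. If $4s^2=1$, it is a graph $(\dot y,t)=H(\tau,y)$ with $H(\tau,0)=0$ and $DH(0)=0$. Hence
\[
|\dot{\tilde y}|\le C|\tilde y|(|\tilde\tau|+|\tilde y|).
\]
Suppose that $R=|\tilde\tau|+|\tilde y|^{1/2}$ is non-zero at arbitrarily large negative times $v$. At those times put $G(x)=\int_{-\infty}^{v-x/R}\tilde\tau$ for $x\ge0$. The improper integral converges, because that of $\tau$ does. Then $|G'(0)|+|G''(0)|^{1/2}=1$, and the inequality above shows that $G'''$ is bounded on a fixed interval $[0,\delta]$. But $G\to0$ uniformly as $v\to-\infty$, a contradiction.
\end{proof}

\begin{prop}\label{stokes}
Either $s>-\frac12$ and $L_0=L_2$, or $s<\frac12$ and $L_{-1}=L_1$.
\end{prop}

\begin{proof}
The numbers $S_1=\det(\psi_{-1},\psi_1)$ and $S_2=\det(\psi_0,\psi_2)$ are independent of $z$ and $t$. They are also continuous functions of $(y,P_1,P_2)$. Conjugation by $\mathrm{diag}(\lambda,1)$ multiplies $P_1$ and $S_1$ by $\lambda$, and $P_2$ and $S_2$ by $1/\lambda$. By \eqref{gram} and Lemma \ref{small}, $|P_1||P_2|=O(t^\epsilon)$ for some $\epsilon>0$. Choosing $\lambda$ so that $P_j$ becomes a unit vector, we find that $|S_j|\le C|P_j|$ for small $t$. Hence $S_1S_2=0$, which settles the case $|s|<\frac12$.

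Let $s\ge\frac12$. The coefficient matrix for $P_1$ in \eqref{pairs} tends, as $v\to-\infty$, to a matrix with the non-positive eigenvalues $0$ and $1-2s$. By Gr\"onwall's inequality, $|P_1|\ge C^{-1}t^{\epsilon/2}$ for small $t$. So $P_2\to0$ and $S_2=0$. The case $s\le-\frac12$ is symmetric.
\end{proof}

\paragraph{Large $t$.} We first find times at which $\tau$ and $y$ are under control. Fix $c\in(0,\frac12)$ larger than the upper limit in \eqref{growth}, and write $\rho=(t+|\tau|)^{1/2}$.

\begin{lem}\label{times}
There is a sequence $t_n\to\infty$ along which $\phi\ne0$, $\Re\tau\le ct$ and $y=O(\rho^2)$.
\end{lem}

\begin{proof}
Let $t_n$ maximise $\log|\phi(t)|-ct-n/t$ on $(0,\infty)$. The maximum exists by \eqref{growth}. Comparison with any fixed large $t$ at which $\phi\neq0$ shows that $t_n\to\infty$. At $t=t_n$ we have $\Re\tau=ct-n/t$, and so $n/t\le\rho^2$. Maximality then gives
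\begin{equation}\label{touch}
\log|\phi(te^h)|\le\log|\phi(t)|+h\,\Re\tau(t)+2h^2\rho^2,\qquad-1\le h\le1 .
\end{equation}

Suppose that $R=|y(t_n)|^{1/2}$ satisfies $R/\rho\to\infty$ along a subsequence. Consider the entire functions
\[
F_n(x)=\frac{\phi(t_ne^{x/R})}{\phi(t_n)}\,e^{-x\tau(t_n)/R}.
\]
They satisfy $F_n(0)=1$ and $F_n'(0)=0$. The function $q_n=(\log F_n)''$ equals $y(t_ne^{x/R})/R^2$. By \eqref{P1}, $|q_n(0)|=1$ and $q_n'(0)^2=-4q_n(0)^3+o(1)$. By \eqref{P2}, $q_n''+6q_n^2$ is a polynomial in $F_n'/F_n$, $q_n$ and $q_n'$ whose coefficients tend to $0$ locally uniformly in $x$.

Along a further subsequence, the initial data therefore converge to those of the solution $-(x-x_0)^{-2}$ of $q''=-6q^2$, for some $x_0$ with $|x_0|=1$. Continuous dependence, applied along paths that avoid $x_0$, gives
\[
F_n(x)\to(1-x/x_0)\,e^{x/x_0},\qquad x\ne x_0 .
\]
By \eqref{touch}, the limit has modulus at most $1$ for real $x$. But it is unbounded on $\R$, a contradiction.
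\end{proof}

We also need a standard estimate for systems with a large parameter.

\begin{lem}\label{cone}
Let $C_n$ and $C$ be traceless $2\times2$ matrix functions on $[0,\infty)$, with $C$ and $C'$ bounded and $(C_n,C_n')\to(C,C')$ uniformly. Suppose that $C(r)$ has eigenvalues $\pm\lambda(r)$ with $\Re\lambda\ge\delta>0$. Let $\Lambda_n(r)\ge\rho_n$ be continuous real functions, where $\rho_n\to\infty$. Let $V\subset\mathbb{CP}^1$ be a neighbourhood of the eigenline of $C(0)$ for $-\lambda(0)$. Then for large $n$, every solution of $\psi'=\Lambda_nC_n\psi$ whose initial direction is outside $V$ grows at least like $e^{\delta\rho_nr/4}$ as $r\to\infty$.
\end{lem}

\begin{proof}
For large $n$ the eigenvalues $\pm\lambda_n$ of $C_n$ satisfy $\Re\lambda_n\ge\delta/2$. We can choose a moving eigenbasis whose matrix, inverse and derivative are uniformly bounded. In this basis the system reads
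\[
\xi'=\big(\Lambda_n\,\mathrm{diag}(\lambda_n,-\lambda_n)+O(1)\big)\xi .
\]
For fixed $\epsilon>0$ and large $n$, the cone $|\xi_1|\ge\epsilon|\xi_2|$ is forward invariant, and inside it $(\log|\xi_1|)'\ge\delta\rho_n/4$. If $\epsilon$ is small, this cone contains all initial directions outside $V$.
\end{proof}

\begin{prop}\label{bound}
Either $L_0=M_0$ or $L_1=M_1$.
\end{prop}

\begin{proof}
We work along the sequence of Lemma \ref{times}. By \eqref{P1}, $\dot y-y=O(\rho^3)$. So by \eqref{gram}, the norms of the two vectors $(b_j/\rho,y_j/\rho^2)$ have bounded product. After conjugation by a diagonal matrix depending on $n$, both vectors are bounded. Along a subsequence, the coefficients of the Laurent polynomial $\rho^{-1}\cA(\zeta/\rho)$ then converge to those of some $\cA_*(\zeta)$. We may also assume that $t/\rho^2\to\kappa$ and $\tau/\rho^2\to E$. By \eqref{square},
\[
\cA_*(\zeta)^2=\frac{\kappa^2\zeta^2}4+E+\frac1{4\zeta^2},\qquad\kappa+|E|=1,\qquad\Re E\le c\kappa .
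\]

Suppose that $E\notin[-\kappa/2,\infty)$. Consider the circle $|\zeta|=\kappa^{-1/2}$ if $\kappa>0$, and the circle $|\zeta|=1$ if $\kappa=0$. On this circle $\cA_*^2\notin[0,\infty)$, so the eigenvalues of $i\cA_*$ have non-zero real parts. Apply Lemma \ref{cone} to the periodic system in the variable $\arg\zeta$. It shows that the spectral radius of $\mathsf m^{-1}$ tends to infinity. This is impossible, since the conjugacy class of $\mathsf m$ does not depend on $t$.

Hence $\kappa>0$ and $E/\kappa\in[-\frac12,c]$. Put $\zeta=i\kappa^{-1/2}e^x$ and $d=(\frac12-E/\kappa)^{1/2}>0$. The eigenvalues of $\cA_*$ are
\[
\pm i\sqrt\kappa\,Q(x),\qquad Q(x)=\sqrt{\sinh^2x+d^2}.
\]
Let $\ell_\pm$ be the corresponding eigenlines at $x=0$. They are distinct.

Consider the path $x(r)=r+\frac{i\pi}4\tanh r$, $r\ge0$. For $r>0$ we have $\Im\sinh^2x(r)>0$, so $\arg Q(x(r))\in(0,\frac\pi2)$, while $\arg x'(r)\in(0,\frac\pi4)$. Hence $e^{-r}x'(r)Q(x(r))$ has positive imaginary part. It equals $d(1+\frac{i\pi}4)$ at $r=0$ and tends to $\frac12e^{i\pi/4}$ as $r\to\infty$. So its imaginary part is bounded below by a positive constant.

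Lemma \ref{cone}, with $\Lambda_n=\rho e^r$, therefore applies on each of the four paths $\pm x(r)$ and $\pm\overline{x(r)}$. It gives the limiting direction, at $x=0$, of the solutions that decay along the path. Since $\arg z=\frac\pi2+\Im x$, the outcome is as follows.
\[
\begin{array}{c|cccc}
\text{path}&x&\bar x&-x&-\bar x\\\hline
\text{limit of }|z|&\infty&\infty&0&0\\
\text{limit of }\arg z&3\pi/4&\pi/4&\pi/4&3\pi/4\\
\text{decaying solutions}&M_1&M_0&L_0&L_1\\
\text{limiting direction at }x=0&\ell_+&\ell_-&\ell_-&\ell_+
\end{array}
\]
It follows that the cross-ratio
\[
\frac{\det(\psi_0,\varphi_0)\det(\psi_1,\varphi_1)}{\det(\psi_0,\psi_1)\det(\varphi_0,\varphi_1)}
\]
tends to $0$. It does not depend on $t$, so it vanishes.
\end{proof}

\paragraph{The monodromy data.} Say that $\tau$ has \emph{type $w$} if the first alternative of Proposition \ref{stokes} holds. Replacing $z$ by $-z$ and exchanging the two coordinates turns \eqref{lax} into the system for the same $\tau$ with parameter $-w$. It also shifts the index $j$ by one. So Proposition \ref{stokes} says that $\tau$ has type $w$ or type $-w$.

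\begin{prop}\label{unique}
There is at most one $\tau$ of type $w$, and there is none if $w=0$.
\end{prop}

\begin{proof}
Let $\tau$ have type $w$, and fix $t>0$ with $\phi(t)\ne0$. By \eqref{asy}, $\mathsf m$ acts on $L_0=L_2$ as multiplication by $e^{-2\pi is}$.

Suppose that $L_0=M_0$. Then $e^{1/(2z)+tz/2}z^{-s}\psi_0(z)$ is single valued. By \eqref{asy} it is entire, equals $\mathbf e_0$ at $0$, and is asymptotic to a non-zero constant vector times $z^{-w}$ at infinity. So it is a polynomial of degree $-w$. As $s>-\frac12$, we get $w=0$, and the polynomial is the constant $\mathbf e_0$. Then $\cA$ is upper triangular, that is, $P_2=0$, a contradiction.

By Proposition \ref{bound}, we therefore have $L_1=M_1$. The lines $L_0$, $M_1$ and $M_0$ are distinct. So we can choose a basis $f\in L_0$, $g\in M_1$ with $f+g\in M_0$. Since $\det\mathsf m=1$, there is $\gamma\in\C$ such that
\[
\mathsf mf=e^{-2\pi is}f,\qquad\mathsf mg=e^{2\pi is}g+\gamma f .
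\]
By \eqref{asy}, the solutions $g$ and $e^{2\pi\eta}\mathsf m^{-1}g$ have the same leading behaviour as $z\to\infty$ along $\arg z=0$. Their difference
\[
(1-e^{-2\pi iw})g+e^{2\pi\eta}\gamma f
\]
thus lies in $M_0$. This gives $\gamma=e^{-2\pi\eta}(1-e^{-2\pi iw})$.

If $w=0$, then $\mathsf mg=g$. So $e^{-1/(2z)-tz/2}g$ is single valued and bounded, and hence a constant multiple of $\mathbf e_1$. Then $P_1=0$, a contradiction.

For general $w$, we have shown that in the basis $(f,g)$ the operator $\mathsf m$ and the lines $L_0,L_1,M_0,M_1$ depend only on $w$. The same is then true of all the $L_j$ and $M_j$. Let $\tilde\tau$ be another solution of type $w$, with corresponding basis $(\tilde f,\tilde g)$ at the same $t$. The matrix
\[
\mathcal R(z)=(\tilde f,\tilde g)\,(f,g)^{-1}
\]
is single valued and holomorphic on $\C\setminus\{0\}$. It maps each $\psi_j$ to a multiple of $\tilde\psi_j$, and each $\varphi_j$ to a multiple of $\tilde\varphi_j$. In the sector $j\pi\le\arg z\le(j+1)\pi$, express $\mathcal R$ through $\psi_j,\psi_{j+1}$ near $0$ and through $\varphi_j,\varphi_{j+1}$ near $\infty$. The scalar factors in \eqref{asy} cancel, so $\mathcal R$ is bounded. By Liouville's theorem it is constant. Hence $\tilde\cA$ is conjugate to $\cA$, and $\tilde\tau(t)=\tau(t)$ by \eqref{square}.
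\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The functions in (i) and (ii) are solutions by Theorems \ref{known} and \ref{beta}. If $\tau=pt+q$ is affine, then $\phi=Ct^qe^{pt}$, and $\phi(0)=1$ forces $q=0$ and $C=1$. Equation \eqref{P} then reduces to $2sp=i\eta$. So the affine solutions are exactly those in (iii).

If $w=0$, there are no other solutions, by Propositions \ref{stokes} and \ref{unique}. Let $w\ne0$. By the same propositions there is at most one non-affine solution when $|s|\ge\frac12$, and there are at most two when $|s|<\frac12$. It remains to check that the functions in (i) and (ii) are not of the form (iii), and that they differ from each other.

For $w\ne0$, case (iii) requires $s\ne0$ and $|\phi|\equiv1$. The first claim thus follows from \eqref{decay}.

For the second claim we may assume that $0\le s<\frac12$. If $s>0$, then $\X(w)$ is integrable, so $|\phi^{(w)}(t)|=1-o(t)$ as $t\downarrow0$. On the other hand, \eqref{winn} gives $|\phi^{(-w)}(t)|\le e^{-t/2}$. So the two functions differ, and $\X(-w)$ is not integrable.

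If $s=0$, then $\phi^{(-w)}=\overline{\phi^{(w)}}$ by \eqref{winn}. Equality would make $\tau=\tau^{(w)}$ real, and \eqref{P1} reads
\[
(\dot y-y)^2+\eta^2t^2=(4y^2-t^2)(\tau-y).
\]
By Lemma \ref{small}, for small $t$ this would give
\[
(\dot y-y)^2+\tfrac12\eta^2t^2\le Ct^\epsilon y^2 .
\]
Hence $y\ne0$ and $\dot y/y=1+O(t^{\epsilon/2})$, so $y=O(t)$. The same inequality then forces $\eta=0$, contrary to $w\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{laws}]
A characteristic function is determined by its values on $[0,\infty)$. In case (iii) with $w\ne0$, the number $p$ is imaginary, so $\X$ is constant. For $w=0$, every $p$ is allowed. The function $e^{pt}$, $t\ge0$, is the characteristic function of a Cauchy law if $\Re p<0$, and of a constant if $\Re p=0$.
\end{proof}

\section{Poles Near the Imaginary Axis}

In this section we prove Theorem \ref{halfplane}(d). Let $s$ be a positive integer. By \eqref{winn}, $e^{t/2}\phi_N^{(s)}(t)$ is a polynomial with non-negative coefficients. For $t\geq0$ it lies between $1$ and $e^{t/2}$. By Vitali's theorem, $\phi^{(s)}$ continues from $(0,\infty)$ to an entire function with
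\begin{equation}\label{entire}
|\phi^{(s)}(t)|\le e^{|t|}\quad(t\in\C),\qquad e^{-t/2}\le\phi^{(s)}(t)\le1\quad(t>0).
\end{equation}
Its zeros are the poles of $\tau^{(s)}$. The function $\tau^{(s)}$ is non-affine, by the proof of Theorem \ref{converse}.

Put $x_*=\frac{3\sqrt3}4i$. Suppose that for some $\delta\in(0,1)$ and infinitely many $s$, the function $\phi^{(s)}(s^2x)$ has no zero in the disc $|x-x_*|<\delta$. By Theorem \ref{beta}, the functions $s^{-2}\log\phi^{(s)}(s^2x)$ are then holomorphic on the union of this disc and $\Pi$. By \eqref{entire} their real parts are at most $|x|$, and they are bounded at $x=1$. So a subsequence converges locally uniformly to a holomorphic function $G$, which is real and non-positive on $(0,\infty)$.

Let $u=xG'$ and $p=u'$. These are the limits of $s^{-2}\tau^{(s)}(s^2x)$ and of $(\tau^{(s)})'(s^2x)$. Divide \eqref{P} by $s^2$ and \eqref{P2} by $s^2t$, and let $s\to\infty$. We obtain
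\[
(1-4p^2)(u-xp)=4p^2,\qquad4p(u-xp+1)+\frac x2(1-4p^2)=0 .
\]
Eliminating $u$ gives
\begin{equation}\label{quartic}
x=-\frac{8p}{(1-4p^2)^2}.
\end{equation}
For $x>0$ this has two real solutions, one in $(-\frac12,0)$ and one in $(-\infty,-\frac12)$. On the second branch $u\to-1$ as $x\downarrow0$. Then $G\to+\infty$, which is impossible. So $p$ is the branch that is holomorphic at $x=0$ and vanishes there.

Set $p=-iq/2$, so that \eqref{quartic} becomes $x=4iq/(1+q^2)^2$. As $q$ runs through $[0,1/\sqrt3)$, the point $x$ runs through the segment $[0,x_*)$, and $dx/dq\ne0$. So our branch continues holomorphically to a neighbourhood of this segment, and agrees with $p$ to the right of it. At $q=1/\sqrt3$ we have $dx/dq=0$. Hence $p'$ is unbounded near $x_*$, which contradicts the holomorphy of $G$ in the disc. \qed

\end{document}
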